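\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{r}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\lk}{lk}

\title{An algorithm for the geography of Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that finds all values of the classical invariants of Legendrian links of a given
topological type in the standard contact three-sphere. Another algorithm finds all stabilizations after which
given Legendrian knots can be assembled into a link of a given type. For knots, the first task reduces to
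a search among rectangular diagrams of linear size. For links with two components, diagrams
of exponential size may already be needed.
\end{abstract}

\maketitle

\section{Introduction}

D.\,Bennequin~\cite{ben} discovered that the topological type of a Legendrian knot~$L$ in the standard contact
sphere~$\mathbb S^3$ restricts its Thurston--Bennequin number and its rotation number:
\begin{equation}\label{ben-eq}
\tb(L)+|\rot(L)|\leqslant2g-1,
\end{equation}
where~$g$ is the genus of any Seifert surface for~$L$. The task of finding all such restrictions is known as
\emph{the geography problem} (see the survey~\cite{et-survey}). For a link, it concerns the invariants of all
the components simultaneously.

The answer is known for a number of families, mostly as a by-product of a complete classification.
Ya.\,Eliashberg and M.\,Fraser treated the unknot~\cite{EF}; J.\,Etnyre and K.\,Honda, torus knots and the figure eight
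knot~\cite{EH}; F.\,Ding and H.\,Geiges, the links formed by an unknot and its cable~\cite{DG}.
K.\,Mohnke~\cite{moh} observed that the geography of a link is not determined by that of its components. For instance,
the three Borromean rings cannot all have~$\tb=-1$.

J.\,Dalton, J.\,Etnyre, and L.\,Traynor~\cite{DET} single out two realization questions for an arbitrary
link type (their Motivating Link Questions~(1a) and~(1)). Which classical invariants can the components of a Legendrian
representative have? More precisely, which tuples of Legendrian knots occur as the components? They answer these questions for torus
links and for certain cable links. Our aim is to answer both algorithmically for all link types.

It is convenient to replace~$\tb$ and~$\rot$ by the odd integers~$\slk^\pm=\tb\mp\rot$. For a Legendrian
link~$L=L_1\cup\ldots\cup L_m$, put
$$\sigma(L)=\bigl(\slk^+(L_1),\slk^-(L_1),\ldots,\slk^+(L_m),\slk^-(L_m)\bigr).$$
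The set of the vectors~$\sigma(L)$ for all Legendrian links of topological type~$\mathscr L$ is
\emph{the geography of~$\mathscr L$}, denoted by~$G(\mathscr L)$. Its maximal elements with respect to the coordinatewise order are
called \emph{peaks}. There are finitely many peaks, and~$G(\mathscr L)$ consists of all vectors with odd entries that lie
below one of them (see Section~\ref{peaks-sec}). So, to solve the geography problem means to list the peaks.

Parts of this information are known to be computable. A theorem of I.\,Dynnikov and M.\,Prasolov on rectangular
diagrams~\cite{DP13} yields the maximal Thurston--Bennequin number, and it allows one to test any \emph{single} vector for
membership in~$G(\mathscr L)$. With their algorithm for comparing Legendrian links~\cite{DP23}, one can likewise test a single
tuple of Legendrian knots. The maximal self-linking number can be obtained from the generalized Jones conjecture, proved
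in~\cite{DP13,LM}, and T.\,Ito's algorithm for the braid index~\cite{ito}. These results let us discover the peaks one after
another, but they do not say when the list is complete. A small gain on one component may become possible only
after a very large loss on another one. Our main result is the following.

\begin{theo}\label{main-th}
There is an algorithm that takes a diagram of a link type~$\mathscr L$ and returns all peaks of~$G(\mathscr L)$, together with
Legendrian links that realize them.
\end{theo}

Every transverse link is a push-off of a Legendrian one. So, forgetting the coordinates~$\slk^-$ gives the self-linking
numbers of the components of all transverse links of type~$\mathscr L$ as well.

The finer question is settled in a similar form. Denote by~$S_+$ and~$S_-$ the positive and the negative stabilization, and
put~$\mathbb N=\{0,1,2,\ldots\}$.

\begin{theo}\label{tuple-th}
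Let~$\Lambda_1,\ldots,\Lambda_m$ be Legendrian knots having the topological types of the components of~$\mathscr L$. Let~$U$
be the set of all~$(a_1,b_1,\ldots,a_m,b_m)\in\mathbb N^{2m}$ for which there is a Legendrian link~$L$ of type~$\mathscr L$
with~$L_i$ Legendrian isotopic to~$S_+^{a_i}S_-^{b_i}(\Lambda_i)$ for all~$i$. Then~$U$ consists of the vectors that lie above
one of its finitely many minimal elements, and these elements can be computed from diagrams of~$\mathscr L$
and~$\Lambda_1,\ldots,\Lambda_m$.
\end{theo}

We make no claim of efficiency for these algorithms. The next two statements concern the size of the answer, and they show that knots and links
behave very differently.

\begin{theo}\label{knot-th}
Let~$\mathscr K$ be a knot type of genus~$g\geqslant1$, arc index~$\alpha$, and maximal Thurston--Bennequin
number~$\overline{\tb}$. Then every peak of~$G(\mathscr K)$ satisfies
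$$|\rot|\leqslant2g,\qquad\tb\geqslant\overline{\tb}-2g+2,$$
and is realized by a rectangular diagram with at most~$\alpha+2g-2$ vertical edges.
\end{theo}

\begin{theo}\label{exp-th}
There are a constant~$C$ and link types~$\mathscr L_n$, $n\geqslant1$, with two unknotted components and at most~$Cn$ crossings
such that every Legendrian link~$L_1\cup L_2$ of type~$\mathscr L_n$ with~$\tb(L_1)=-1$ satisfies
$$\tb(L_2)\leqslant-f_{2n+2},$$
where~$f_1=f_2=1,f_3=2,\ldots$ are the Fibonacci numbers. Consequently, $G(\mathscr L_n)$ has a peak that is not realized by any
rectangular diagram with at most~$f_{2n+2}$ vertical edges.
\end{theo}

To certify that a list of peaks is complete, one has to exclude whole infinite families of vectors, in which some coordinates are bounded from below
and the others are unrestricted. The difficulty comes from the components for which just one of the two
coordinates is restricted, since their Thurston--Bennequin numbers, and with them the size of the diagrams, are then
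unbounded. We show that such components can be destabilized into a computable range without affecting the restricted coordinates or the remaining
components. For knots, a destabilization criterion of this kind, which compares the rotation number with the Euler
characteristic of a Seifert surface, is due to J.\,Etnyre~\cite{et-destab}. We need a version relative to a sublink.
The passage from such tests to the list of peaks is an argument of R.\,Valk and M.\,Jantzen~\cite{VJ} from the theory of
Petri nets. No finiteness of the set of non-destabilizable Legendrian links is assumed anywhere.

Section~\ref{diagrams-sec} fixes the notation and recalls what we need about rectangular diagrams.
Section~\ref{peaks-sec} contains the two statements on which the algorithm rests. In Section~\ref{algorithm-sec}, we derive
Theorem~\ref{main-th} from them, and the proof of the second one, Theorem~\ref{rot-th}, follows in Section~\ref{rotation-sec}.
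Theorems~\ref{tuple-th} and~\ref{knot-th} are proved in Sections~\ref{tuple-sec} and~\ref{knot-sec}, respectively. The links of
Theorem~\ref{exp-th} are constructed in Section~\ref{example-sec}.

\section{Classical invariants and rectangular diagrams}\label{diagrams-sec}

All links are oriented, and their components are numbered. A \emph{link type} is an ambient isotopy class of such links.
For a set~$J$ of indices, $L_J$ stands for the sublink~$\bigcup_{j\in J}L_j$. The numbers~$\tb(L_i)$ and~$\rot(L_i)$ are the invariants
of the component~$L_i$ viewed as a knot, and we put
$$t(L)=\sum_i\tb(L_i).$$

The stabilization~$S_\pm$ lowers~$\tb$ by one and changes~$\rot$ by~$\pm1$. Thus, it lowers~$\slk^\pm$ by two and
preserves~$\slk^\mp$. It can be applied to any component of a link without touching the others. Reversing the orientation of a
component interchanges~$\slk^+$ with~$\slk^-$, and~$S_+$ with~$S_-$.

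\begin{lemm}\label{extend-lem}
Let~$\mathscr L'$ be obtained from a link type~$\mathscr L$ by deleting some components. Then any Legendrian link~$L'$ of
type~$\mathscr L'$ can be completed to a Legendrian link of type~$\mathscr L$.
\end{lemm}

\begin{proof}
Take a smooth link of type~$\mathscr L$ and move it by an ambient isotopy so that the appropriate sublink becomes~$L'$. Replace each
of the other components by a Legendrian knot isotopic to it within a thin tubular neighborhood.
\end{proof}

\begin{defi}
A \emph{rectangular diagram} is a planar link diagram made of vertical and horizontal edges, no two of them collinear, in which
the vertical edge is the overpass at every crossing. The number of vertical edges of a rectangular diagram~$R$ is
denoted by~$n(R)$, and that of its $i$th component by~$n_i(R)$. The least value of~$n(R)$ for a link type is its \emph{arc index}.
\end{defi}

Rotate~$R$ counterclockwise by~$\pi/4$, turn the corners that point left or right into cusps, and smooth the other corners.
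The result is the front of a Legendrian link, which we denote by~$L(R)$. Every Legendrian link is Legendrian isotopic to one of this
form (see~\cite{NT}), and~$\sigma(L(R))$ is read off the front by the usual formulas.

The reflection~$\overline R$ of~$R$ in a vertical line is a rectangular diagram of the mirror link. Each component has opposite
writhes in~$R$ and~$\overline R$, and each of its corners gives a cusp in exactly one of the two fronts. Since~$\tb$ is the writhe minus
half the number of cusps, we get an identity of H.\,Matsuda~\cite{mats}:
\begin{equation}\label{size-eq}
\tb\bigl(L(R)_i\bigr)+\tb\bigl(L(\overline R)_i\bigr)=-n_i(R).
\end{equation}

The next result is~\cite[Theorem~7]{DP13}. For links with numbered components, see also~\cite[Theorem~4.5]{DP23}.

\begin{theo}[Dynnikov--Prasolov]\label{dp-th}
If~$R_0$ and~$R_1$ are rectangular diagrams of the same link type, then there is a rectangular diagram~$R$ for which~$L(R)$ is
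Legendrian isotopic to~$L(R_1)$, and~$L(\overline R)$ to~$L(\overline R_0)$.
\end{theo}

\begin{coro}\label{list-cor}
Let~$R_0$ be a rectangular diagram of type~$\mathscr L$.
\begin{enumerate}
\item
Any Legendrian link~$L$ of type~$\mathscr L$ is Legendrian isotopic to~$L(R)$ for some~$R$ with
$$n(R)=n(R_0)+t(L(R_0))-t(L).$$
\item
Given~$R_0$ and an integer~$N$, one can compute a finite list of rectangular diagrams of type~$\mathscr L$ in which every Legendrian
link~$L$ of this type with~$t(L)\geqslant N$ is represented.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem~\ref{dp-th} to~$R_0$ and a diagram~$R_1$ representing~$L$. By~\eqref{size-eq}, both~$n(R)+t(L)$
and~$n(R_0)+t(L(R_0))$ are equal to~$-t(L(\overline R_0))$. This proves~(1).

For~(2), enumerate the finitely many combinatorial types of rectangular diagrams with at most~$n(R_0)+t(L(R_0))-N$ vertical edges,
with all orientations and numberings, and keep those of type~$\mathscr L$. The latter is possible because the equivalence
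of topological links is decidable~\cite{mat}.
\end{proof}

\section{Peaks and negative stabilizations}\label{peaks-sec}

A set~$U\subset\mathbb N^k$ is \emph{upward closed} if~$u\in U$ and~$u\leqslant u'$ imply~$u'\in U$. Recall Dickson's lemma: in any infinite
sequence~$u_1,u_2,\ldots$ of elements of~$\mathbb N^k$ there are terms~$u_i\leqslant u_j$ with~$i<j$. It follows that an upward closed
set has finitely many minimal elements, and it is determined by them.

Let~$g_i$ be the genus of some Seifert surface for the $i$th component of~$\mathscr L$, and put
$$h=(2g_1-1,2g_1-1,\ldots,2g_m-1,2g_m-1).$$
By~\eqref{ben-eq}, every element of~$G(\mathscr L)$ has the form~$h-2u$ with~$u\in\mathbb N^{2m}$. Stabilizations show that the set
\begin{equation}\label{U-eq}
U(\mathscr L)=\{u\in\mathbb N^{2m}:h-2u\in G(\mathscr L)\}
\end{equation}
is upward closed. Its minimal elements correspond to the peaks.

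\begin{defi}
Let~$U\subset\mathbb N^k$ be upward closed. A vector~$v\in(\mathbb N\cup\{\infty\})^k$ is \emph{admissible for~$U$}
if~$u\leqslant v$ for some~$u\in U$.
\end{defi}

In particular, a vector with finite entries is admissible exactly when it belongs to~$U$. We include the short proof of the following fact.

\begin{prop}[Valk--Jantzen~\cite{VJ}]\label{vj-prop}
The minimal elements of an upward closed set~$U\subset\mathbb N^k$ can be computed from a procedure that decides admissibility for~$U$.
\end{prop}

\begin{proof}
We maintain a finite set~$B\subset U$, which is empty at the start. Let~$M$ be the largest entry of a vector in~$B$, or zero if~$B$ is
empty. Test for admissibility all~$v\in\{0,1,\ldots,M,\infty\}^k$ that lie above no element of~$B$.

If one of them is admissible, replace all its infinite entries by~$0$, then by~$1$, and so on, until an admissible vector appears.
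This vector belongs to~$U$ and lies above no element of~$B$. Add it to~$B$ and start again. By Dickson's lemma, this can happen only finitely many
times.

Suppose that none of the tested vectors is admissible, and let~$u\in U$. Replace the entries of~$u$ that exceed~$M$ by~$\infty$. The resulting vector~$v$ is
admissible, so~$b\leqslant v$ for some~$b\in B$. The entries of~$b$ do not exceed~$M$, whence~$b\leqslant u$. Therefore, the minimal elements
of~$B$ are those of~$U$.
\end{proof}

By a \emph{Seifert surface} for a link we mean a compact oriented embedded surface without closed components whose oriented boundary is
the link. The geometric input needed to decide admissibility is this.

\begin{theo}\label{rot-th}
Let~$L$ be a Legendrian link, and let~$J$ be a non-empty set of indices. Suppose that~$L_J$ has a Seifert surface~$F$ that meets the
other components transversely in~$p$ points, and put
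$$\kappa=2p-\chi(F)+|J|.$$
Then negative stabilizations and destabilizations of the components of~$L_J$ take~$L$ to a Legendrian link~$L'$ with
$$\sum_{j\in J}\rot(L_j')\geqslant-\kappa.$$
\end{theo}

We postpone the proof until Section~\ref{rotation-sec}. Note that the operations in the theorem are performed on the whole link. They preserve its topological type, the
Legendrian type of the sublink complementary to~$L_J$, and the numbers~$\slk^+(L_j)$. Note also that~$F$ can be carried by an ambient
isotopy to any link of the same type, so one value of~$\kappa$ serves for all of them.

\section{The algorithm}\label{algorithm-sec}

Let~$\mathscr L$ be given by a diagram, which we may assume to be rectangular. A \emph{query} is a
vector~$s=(s_1^+,s_1^-,\ldots,s_m^+,s_m^-)$ whose entries are odd integers or~$-\infty$. A Legendrian link~$L$ of type~$\mathscr L$
with~$\sigma(L)\geqslant s$ is a \emph{solution} of the query. We first show how to decide whether a query has a solution.

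\subsection*{Step 1.}
Delete all components with~$s_i^+=s_i^-=-\infty$ from the link, and the corresponding entries from the query. By Lemma~\ref{extend-lem}, this
does not change the answer. If nothing is left, the answer is positive.

\subsection*{Step 2.}
For each remaining component with~$s_i^+=-\infty$, reverse its orientation and interchange~$s_i^+$ with~$s_i^-$. This does not change the
answer either.

We keep the notation~$\mathscr L$ and~$s$ for the modified data. All~$s_i^+$ are now finite. Let~$J$ be the set of indices~$j$
with~$s_j^-=-\infty$, and let~$I$ be the set of the other indices.

\subsection*{Step 3.}
If~$J$ is empty, put~$\kappa=0$. Otherwise, realize~$\mathscr L$ by a polygonal link, span the components with indices in~$J$ by a polyhedral
surface~$F$ using Seifert's construction, put the other components in general position with respect to~$F$, and compute the number~$\kappa$ of
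Theorem~\ref{rot-th}. Put
\begin{equation}\label{N-eq}
N=\sum_{i\in I}\frac{s_i^++s_i^-}2+\sum_{j\in J}s_j^+-\kappa.
\end{equation}

\begin{lemm}\label{bound-lem}
Negative stabilizations and destabilizations of the components with indices in~$J$ take any solution~$L$ to a
solution~$L'$ with~$t(L')\geqslant N$.
\end{lemm}

\begin{proof}
Let~$L'$ be given by Theorem~\ref{rot-th}, or let~$L'=L$ if~$J$ is empty. The vectors~$\sigma(L)$ and~$\sigma(L')$ differ only in the entries
where~$s$ is infinite, so~$L'$ is a solution. For~$i\in I$, we have
$$\tb(L_i')=\frac{\slk^+(L_i')+\slk^-(L_i')}2\geqslant\frac{s_i^++s_i^-}2.$$
For the other components,
$$\sum_{j\in J}\tb(L_j')=\sum_{j\in J}\slk^+(L_j')+\sum_{j\in J}\rot(L_j')\geqslant\sum_{j\in J}s_j^+-\kappa.$$
Adding these inequalities gives the claim.
\end{proof}

\subsection*{Step 4.}
Produce the list of Corollary~\ref{list-cor}(2) for~$\mathscr L$ and~$N$. Give the positive answer if it contains a diagram~$R$
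with~$\sigma(L(R))\geqslant s$, and the negative answer otherwise. The answer is correct by Lemma~\ref{bound-lem}.

\begin{proof}[Proof of Theorem~\ref{main-th}]
Return to the original link type. Compute a vector~$h$ as in Section~\ref{peaks-sec} by applying Seifert's construction to each component.
A vector~$v\in(\mathbb N\cup\{\infty\})^{2m}$ is admissible for the set~\eqref{U-eq} if and only if the query~$h-2v$ has a solution.
Thus, admissibility is decided by Steps~1--4, and Proposition~\ref{vj-prop} produces all the peaks.

Finally, submit each peak as a query. Steps~1 and~2 do nothing in this case, and Step~4 finds a diagram~$R$ of a solution. By maximality,
$\sigma(L(R))$ is equal to the peak.
\end{proof}

\section{Bounding the rotation numbers}\label{rotation-sec}

This section contains the proof of Theorem~\ref{rot-th}. We use the following standard facts about convex surfaces, which are due to
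E.\,Giroux~\cite{gir}, Y.\,Kanda~\cite{kan}, K.\,Honda~\cite[Section~3]{hon}, and J.\,Etnyre and K.\,Honda~\cite[Section~2]{EH}.

Let~$\Sigma\subset\mathbb S^3$ be a Seifert surface for a Legendrian link. For a component~$c$ of~$\partial\Sigma$, denote by~$-d(c)$
the twisting of the contact framing of~$c$ relative to~$\Sigma$. Suppose that~$d(c)\geqslant1$ for all~$c$.
\begin{enumerate}
\item[(C1)]
An arbitrarily $C^0$-small isotopy relative to the boundary makes~$\Sigma$ convex. The dividing set~$\Gamma$ then cuts~$\Sigma$ into compact
subsurfaces~$\Sigma_+$ and~$\Sigma_-$, and meets each boundary component~$c$ in~$2d(c)$ points.
\item[(C2)]
Since the contact structure is tight, no closed component of~$\Gamma$ bounds a disc in~$\Sigma$.
\item[(C3)]
The sum of the rotation numbers of the components of~$\partial\Sigma$ is equal to~$\chi(\Sigma_+)-\chi(\Sigma_-)$.
\item[(C4)]
Call a component of~$\Sigma_-$ a \emph{negative half-disc at~$c$} if it is a disc bounded by one arc of~$\Gamma$ and one arc of~$c$.
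If there is a negative half-disc at~$c$, and~$d(c)\geqslant2$, then~$c$ admits a negative destabilization across a bypass. The bypass lies in an
arbitrarily small neighborhood of~$\Sigma$ and is disjoint from the other boundary components.
\end{enumerate}

In the setting of Theorem~\ref{rot-th}, the twisting of the contact framing of~$L_j$, $j\in J$, relative to~$F$ is~$-d_j$, where
\begin{equation}\label{d-eq}
d_j=-\tb(L_j)-\sum_{k\in J\smallsetminus\{j\}}\lk(L_j,L_k).
\end{equation}

\begin{lemm}\label{destab-lem}
Let~$L$, $J$, $F$, and~$p$ be as in Theorem~\ref{rot-th}. Suppose that~$d_j\geqslant1$ for all~$j\in J$, and let~$e$ be the number of
those~$j$ for which~$d_j=1$. If
$$\sum_{j\in J}\rot(L_j)<\chi(F)-2p-e,$$
then the link~$L$ admits a negative destabilization of a component~$L_j$ with~$j\in J$ and~$d_j\geqslant2$.
\end{lemm}

\begin{proof}
Near any point of a Legendrian knot there is a small meridian disc whose boundary is a Legendrian unknot with~$\tb=-1$
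and~$\rot=0$. After a smooth isotopy of~$F$ near its~$p$ intersection points with~$L\smallsetminus L_J$, we may assume that~$F$ contains such a
disc around each of these points. Remove the interiors of these discs and denote the remaining surface by~$\Sigma$.

The surface~$\Sigma$ is disjoint from~$L\smallsetminus L_J$, and~$\chi(\Sigma)=\chi(F)-p$. Its boundary consists of~$L_J$ and~$p$ meridians, each of which has~$d=1$
and~$\rot=0$. Make~$\Sigma$ convex by~(C1), keeping it disjoint from~$L\smallsetminus L_J$.

Let~$D$ be the number of arcs in~$\Gamma$, and put~$\rho=\sum_{j\in J}\rot(L_j)$. Additivity of the Euler characteristic and~(C3) give
$$\chi(\Sigma_+)+\chi(\Sigma_-)=\chi(\Sigma)+D,\qquad\chi(\Sigma_+)-\chi(\Sigma_-)=\rho.$$
For a component~$P$ of~$\Sigma_-$, let~$k(P)$ be the number of arcs of~$\Gamma$ in~$\partial P$. Every arc is adjacent to~$\Sigma_-$ on exactly one side,
so the numbers~$k(P)$ add up to~$D$. Hence
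$$\sum_P\bigl(2\chi(P)-k(P)\bigr)=2\chi(\Sigma_-)-D=\chi(F)-p-\rho>p+e.$$

A term on the left can be positive only if~$P$ is a disc with~$k(P)\leqslant1$. A disc with~$k(P)=0$ would be bounded either by a closed dividing
curve or by a component of~$\partial\Sigma$ disjoint from~$\Gamma$. These cases are excluded by~(C2) and~(C1), respectively. So, the positive terms
come from negative half-discs, and each of them is equal to one. We conclude that there are more than~$p+e$ negative half-discs.

A boundary component with~$d=1$ meets~$\Sigma_-$ in a single arc, and thus carries at most one negative half-disc. There are~$p+e$ such
components. Therefore, there is a negative half-disc at some~$L_j$ with~$d_j\geqslant2$. The bypass provided by~(C4) is disjoint
from the other components of~$L_J$. It is also disjoint from~$L\smallsetminus L_J$, since it lies close to~$\Sigma$. So, it destabilizes the link~$L$.
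\end{proof}

\begin{proof}[Proof of Theorem~\ref{rot-th}]
By~\eqref{d-eq}, a stabilization of~$L_j$ raises~$d_j$ by one and leaves the other numbers~$d_k$ unchanged. Stabilize negatively
until~$d_j\geqslant1$ for all~$j\in J$.

As long as~$\sum_{j\in J}\rot(L_j)<-\kappa$, Lemma~\ref{destab-lem} applies, because~$e\leqslant|J|$. Perform the destabilization it provides. The
new link has the same topological type, so it has a surface~$F$ with the same~$\chi(F)$ and~$p$, and it still satisfies~$d_j\geqslant1$ for
all~$j\in J$. Each such destabilization raises the sum of the rotation numbers by one. Hence the required inequality is reached after finitely many steps.
\end{proof}

\section{Links with prescribed components}\label{tuple-sec}

Three more known results are needed here.
\begin{enumerate}
\item[(K1)]
Two Legendrian knots of the same topological type become Legendrian isotopic after some stabilizations (D.\,Fuchs and S.\,Tabachnikov~\cite{FT}).
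\item[(K2)]
They become Legendrian isotopic after some \emph{negative} stabilizations if and only if their positive transverse push-offs are
transversely isotopic (J.\,Epstein, D.\,Fuchs, and M.\,Meyer~\cite{EFM}).
\item[(K3)]
Legendrian isotopy and transverse isotopy of links in~$\mathbb S^3$ are decidable (I.\,Dynnikov and M.\,Prasolov~\cite[Theorems~1.4 and~7.2]{DP23}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{tuple-th}]
The set~$U$ is upward closed, since any component of a link can be stabilized. By Proposition~\ref{vj-prop}, it suffices to decide whether
a vector~$v=(a_1,b_1,\ldots,a_m,b_m)$ with entries in~$\mathbb N\cup\{\infty\}$ is admissible for~$U$. We adapt the steps of Section~\ref{algorithm-sec}.

First, delete the components with~$a_i=b_i=\infty$. This does not affect admissibility. Indeed, a Legendrian realization of the remaining sublink can
be completed by Lemma~\ref{extend-lem}, and by~(K1) each added component can be stabilized so as to become a stabilization
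of the corresponding~$\Lambda_i$. If no component is left, then~$v$ is admissible.

Second, whenever~$a_i=\infty$, reverse the orientations of~$\Lambda_i$ and of the $i$th component of~$\mathscr L$, and interchange~$a_i$ with~$b_i$.
Now all~$a_i$ are finite. Let~$J$ be the set of~$j$ with~$b_j=\infty$, and let~$I$ be the set of the other indices.

We claim that~$v$ is admissible if and only if there is a Legendrian link~$L$ of type~$\mathscr L$ such that
\begin{enumerate}
\item[(a)]
for~$i\in I$, the knot~$L_i$ is Legendrian isotopic to~$S_+^{a_i}S_-^{b_i}(\Lambda_i)$;
\item[(b)]
for~$j\in J$, the positive transverse push-offs of~$L_j$ and~$S_+^{a_j}(\Lambda_j)$ are transversely isotopic.
\end{enumerate}
If~$v$ is admissible, then~$U$, being upward closed, contains a vector that agrees with~$v$ in all finite entries of~$v$. A link realizing this vector
satisfies~(a) and~(b). Conversely, if~$L$ satisfies~(a) and~(b), then by~(K2) negative stabilizations turn each~$L_j$, $j\in J$, into a knot of
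the form~$S_+^{a_j}S_-^{b}(\Lambda_j)$ with~$b\in\mathbb N$. This gives an element of~$U$ below~$v$.

A link satisfying~(a) and~(b) is a solution of the query
$$s_i^+=\slk^+(\Lambda_i)-2a_i,\qquad s_i^-=\slk^-(\Lambda_i)-2b_i.$$
Moreover, conditions~(a) and~(b) are preserved by negative stabilizations and destabilizations of the components of~$L_J$. By
Lemma~\ref{bound-lem}, if they hold for some link, then they hold for one with~$t(L)\geqslant N$, where~$N$ is given by~\eqref{N-eq}.
It remains to produce the list of Corollary~\ref{list-cor}(2) and to check~(a) and~(b) for each of its members, which is possible by~(K3).
\end{proof}

\begin{rema}
Theorems~\ref{main-th} and~\ref{tuple-th} also hold relative to a Legendrian sublink. That is, one may prescribe the Legendrian type of
a sublink and ask the same questions about the other components. The components of the prescribed sublink are then always included in~$I$, with their
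actual invariants in the query. Lemma~\ref{bound-lem} does not change the Legendrian type of this sublink, and~(K3) is used to discard the diagrams in which it has a wrong type.
\end{rema}

\section{Knots}\label{knot-sec}

\begin{proof}[Proof of Theorem~\ref{knot-th}]
We first show that a non-destabilizable Legendrian knot~$L$ of genus~$g$ satisfies~$|\rot(L)|\leqslant2g$ (compare~\cite{et-destab}).
If~$\tb(L)\geqslant-1$, this follows from~\eqref{ben-eq}. If~$\tb(L)\leqslant-2$, then Lemma~\ref{destab-lem}, applied to a Seifert surface of
genus~$g$ with~$p=e=0$, gives~$\rot(L)\geqslant1-2g$. The same argument for the opposite orientation gives~$\rot(L)\leqslant2g-1$.

Now let~$L$ realize a peak of~$G(\mathscr K)$, and let~$L^0$ be a Legendrian knot of type~$\mathscr K$ with~$\tb(L^0)=\overline{\tb}$.
Neither of them is destabilizable. The rotation~$(x,y,z)\mapsto(x,-y,-z)$ of~$(\mathbb R^3,\ker(dz-y\,dx))$ preserves the oriented knot type
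and~$\tb$, and changes the sign of~$\rot$. So, we may assume that~$\rot(L)\rot(L^0)\geqslant0$. Put
$$\delta=\overline{\tb}-\tb(L),\qquad\varepsilon=|\rot(L)-\rot(L^0)|.$$
Then~$\varepsilon\leqslant2g$. Also~$\delta\equiv\varepsilon\pmod2$, since~$\tb+\rot$ is always odd.

If~$\delta\geqslant\varepsilon$, then~$\sigma(L)\leqslant\sigma(L^0)$. As~$\sigma(L)$ is a peak, the two vectors coincide, and~$\delta=0$.
Otherwise, $\delta\leqslant\varepsilon-2$. In both cases~$\delta\leqslant2g-2$.

Finally, apply Corollary~\ref{list-cor}(1) to a diagram~$R_0$ with~$n(R_0)=\alpha$. It gives a diagram~$R$ representing~$L$ with
$$n(R)=\alpha+\tb(L(R_0))-\tb(L)\leqslant\alpha+\delta\leqslant\alpha+2g-2.\qedhere$$
\end{proof}

In particular, all peaks of a genus one knot have maximal Thurston--Bennequin number. For any non-trivial knot, the maximal self-linking number is
attained by a rectangular diagram with at most~$\alpha+2g-2$ vertical edges.

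\section{Examples}\label{example-sec}

Here we prove Theorem~\ref{exp-th}. We hide exponential complexity between a power of a pseudo-Anosov braid and its inverse. This device was
used by J.\,Hass, J.\,Snoeyink, and W.\,Thurston~\cite{HST} to produce unknots with large spanning discs.

View~$\mathbb S^3$ as the unit sphere in~$\mathbb C^2$, and let~$\iota(z,w)=(\overline z,\overline w)$. This is a rotation by~$\pi$ about a great circle.
The quotient~$\mathbb S^3/\iota$ is an oriented three-sphere, and the quotient map is the double covering branched along an unknot~$O$.
On the torus~$\{|z|=|w|\}=\mathbb R^2/\mathbb Z^2$, the involution acts as~$-\mathrm{id}$. The image of this torus is a two-sphere~$Q$ that meets~$O$ in four points.

Put
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}a\\b\end{pmatrix}=A^n\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}f_{2n+1}\\f_{2n}\end{pmatrix}.$$
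Let~$\gamma_0\subset\mathbb R^2/\mathbb Z^2$ be the circle~$(\mathbb R/\mathbb Z)\times\{1/4\}$, and let~$\gamma_n=A^n(\gamma_0)$. Since~$A$ commutes with~$\iota$,
the curve~$\gamma_n$ is disjoint from~$\iota(\gamma_n)$. Hence it projects homeomorphically onto a simple closed curve~$K_n\subset Q\smallsetminus O$, which is an
unknot. We define~$\mathscr L_n$ as the type of the link~$O\cup K_n$, with~$O$ the first component and with arbitrary orientations.

\begin{lemm}\label{crossing-lem}
There is a constant~$C$ such that~$\mathscr L_n$ has a diagram with at most~$Cn$ crossings for every~$n\geqslant1$.
\end{lemm}

\begin{proof}
The matrix~$A$ induces an orientation-preserving homeomorphism~$\phi$ of~$Q$ that permutes the points of~$Q\cap O$, and~$K_n=\phi^n(K_0)$. Fix an isotopy
of~$Q$ from the identity to~$\phi^{-1}$. The four points trace out a braid~$\beta$ under this isotopy.

Take a collar~$Q\times[-1,1]$ that meets~$O$ in four vertical arcs. Run the isotopy~$n$ times over~$[-1,0]$, and~$n$ times backwards over~$[0,1]$. This defines a
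level-preserving homeomorphism of the collar that is the identity on its boundary and takes~$K_n$ to~$K_0$. Thus, a diagram of~$\mathscr L_n$ is obtained from
a fixed diagram of~$O\cup K_0$ by inserting~$\beta^n$ on one side of~$K_0$ and~$\beta^{-n}$ on the other.
\end{proof}

\begin{lemm}\label{cover-lem}
If~$L_1\cup L_2$ is a Legendrian link of type~$\mathscr L_n$ with~$\tb(L_1)=-1$, then~$\tb(L_2)\leqslant-a-b$.
\end{lemm}

\begin{proof}
By~\cite{EF}, $L_1$ is the standard Legendrian unknot. So, its transverse push-off, taken close to~$L_1$, is transversely isotopic to the Hopf
circle~$H=\{w=0\}$. Extend this isotopy to a contact isotopy of~$\mathbb S^3$. We may then assume that~$L_2$ is disjoint from~$H$, and
that~$H\cup L_2$, suitably oriented, has type~$\mathscr L_n$.

In the coordinates~$\theta=\arg w$ and~$\zeta=z/|w|$, the complement of~$H$ is~$\mathbb S^1\times\mathbb C$ with the contact form
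$$d\theta+|\zeta|^2\,d\arg\zeta.$$
The map~$(\theta,\zeta)\mapsto(2\theta,\sqrt2\,\zeta)$ multiplies this form by two. It extends continuously to a double covering~$\mathbb S^3\to\mathbb S^3$ branched
along~$H$. Therefore, the preimage of~$L_2$ is a Legendrian link in the \emph{standard} contact sphere.

The double branched covering is unique up to an orientation-preserving homeomorphism. So, this preimage has a component~$\widetilde L$ that is mapped
homeomorphically onto~$L_2$ and has the type of~$\gamma_n$, which is the positive $(a,b)$ torus knot.

The Seifert framing of~$K_n$ is the one given by the sphere~$Q$. It lifts to the framing of~$\gamma_n$ given by the torus, which exceeds the Seifert framing
of~$\gamma_n$ by~$ab$. The contact framing of~$L_2$ lifts to that of~$\widetilde L$. Hence
$$\tb(\widetilde L)=\tb(L_2)+ab.$$
The genus of~$\widetilde L$ is~$(a-1)(b-1)/2$, so~\eqref{ben-eq} gives~$\tb(\widetilde L)\leqslant ab-a-b$. The lemma follows.
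\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp-th}]
Since~$a+b=f_{2n+2}$, the first assertion follows from Lemmas~\ref{crossing-lem} and~\ref{cover-lem}.

By Lemma~\ref{extend-lem}, there is a Legendrian link of type~$\mathscr L_n$ whose first component has~$\slk^+=\slk^-=-1$. Take a peak above its vector of invariants.
By~\eqref{ben-eq}, the first two entries of this peak are still equal to~$-1$. If a rectangular diagram~$R$ realizes the peak, then~$\tb(L(R)_1)=-1$, and
hence~$\tb(L(R)_2)\leqslant-f_{2n+2}$. The knot~$L(\overline R)_2$ is an unknot, so its Thurston--Bennequin number is negative. Now~\eqref{size-eq}
gives~$n_2(R)>f_{2n+2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ben}
D.\,Bennequin. Entrelacements et \'equations de Pfaff. \emph{Ast\'erisque} \textbf{107--108} (1983), 87--161.

\bibitem{DET}
J.\,Dalton, J.\,Etnyre, L.\,Traynor. Legendrian torus and cable links. arXiv:2107.12323.

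\bibitem{DG}
F.\,Ding, H.\,Geiges. Legendrian knots and links classified by classical invariants. \emph{Commun. Contemp. Math.} \textbf9 (2007), 135--162.

\bibitem{DP13}
I.\,Dynnikov, M.\,Prasolov. Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions.
\emph{Trans. Moscow Math. Soc.} \textbf{74} (2013), 97--144.

\bibitem{DP23}
I.\,Dynnikov, M.\,Prasolov. An algorithm for comparing Legendrian knots. arXiv:2309.05087.

\bibitem{EF}
Ya.\,Eliashberg, M.\,Fraser. Topologically trivial Legendrian knots. \emph{J. Symplectic Geom.} \textbf7 (2009), 77--127.

\bibitem{EFM}
J.\,Epstein, D.\,Fuchs, M.\,Meyer. Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots.
\emph{Pacific J. Math.} \textbf{201} (2001), 89--106.

\bibitem{et-survey}
J.\,Etnyre. Submanifolds in contact geometry. arXiv:2510.05804.

\bibitem{et-destab}
J.\,Etnyre. Neighborhoods of transverse knots and destabilizations. arXiv:2512.15651.

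\bibitem{EH}
J.\,Etnyre, K.\,Honda. Knots and contact geometry I: torus knots and the figure eight knot. \emph{J. Symplectic Geom.} \textbf1 (2001), 63--120.

\bibitem{FT}
D.\,Fuchs, S.\,Tabachnikov. Invariants of Legendrian and transverse knots in the standard contact space. \emph{Topology} \textbf{36} (1997), 1025--1053.

\bibitem{gir}
E.\,Giroux. Convexit\'e en topologie de contact. \emph{Comment. Math. Helv.} \textbf{66} (1991), 637--677.

\bibitem{HST}
J.\,Hass, J.\,Snoeyink, W.\,Thurston. The size of spanning disks for polygonal curves. \emph{Discrete Comput. Geom.} \textbf{29} (2003), 1--17.

\bibitem{hon}
K.\,Honda. On the classification of tight contact structures I. \emph{Geom. Topol.} \textbf4 (2000), 309--368.

\bibitem{ito}
T.\,Ito. A quantitative Birman--Menasco finiteness theorem and its application to crossing number. \emph{J. Topol.} \textbf{15} (2022), 1794--1806.

\bibitem{kan}
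Y.\,Kanda. On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality.
\emph{Invent. Math.} \textbf{133} (1998), 227--242.

\bibitem{LM}
D.\,LaFountain, W.\,Menasco. Embedded annuli and Jones' conjecture. \emph{Algebr. Geom. Topol.} \textbf{14} (2014), 3589--3601.

\bibitem{mats}
H.\,Matsuda. Links in an open book decomposition and in the standard contact structure. \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 3697--3702.

\bibitem{mat}
S.\,Matveev. \emph{Algorithmic topology and classification of 3-manifolds}. Second edition. Springer, Berlin, 2007.

\bibitem{moh}
K.\,Mohnke. Legendrian links of topological unknots. \emph{Contemp. Math.} \textbf{279} (2001), 209--211.

\bibitem{NT}
L.\,Ng, D.\,Thurston. Grid diagrams, braids, and contact geometry. \emph{Proceedings of G\"okova Geometry-Topology Conference 2008}, 120--136.

\bibitem{VJ}
R.\,Valk, M.\,Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. \emph{Acta Inform.} \textbf{21} (1985), 643--674.

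\end{thebibliography}

\end{document}
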